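# Billiard eigenfunctions from arbitrary trajectories, with sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiclassical evolution operator of a billiard averages over trajectories of length $t$, with a change of sign at each reflection. We prove that its eigenstates approximate the exact Dirichlet eigenstates of a smooth billiard, whether the trajectories run in the billiard itself or in a polygonalization of it. Every level with $k_nt\le1$ is obtained with an error $O(k_n^2t^2)$ in $k_n^2$, uniformly in the energy, and there is a matching bound for the eigenfunction. Trajectories whose length is a small fixed fraction of the wavelength therefore give errors below the mean level spacing at all energies. We compute the leading curvature correction, which shows that the rates are optimal. For convex billiards, with or without corners, we also obtain bounds with optimal numerical constants.

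PACS numbers: 05.45.Mt, 03.65.Sq

---

The stationary states of a quantum billiard $\Omega$ solve $H\psi_n=k_n^2\psi_n$, where $H=-\nabla^2$ and $\psi_n$ vanishes on the wall. In two dimensions the mean spacing of the levels $k_n^2$ tends to the constant $4\pi/|\Omega|$. A classical construction can identify individual states at high energy only if its error in $k_n^2$ stays below this constant.

Biswas proposed a construction that needs no periodic orbits [1,2]. Trajectories are launched in all directions in a polygonalized billiard [3] and weighted by a sign for each reflection. Assuming that $\psi_n$ is close to a finite sum of plane waves, he argued in [1] that it is an approximate eigenfunction of the resulting operator, with eigenvalue proportional to $J_0(k_nt)$. He supported this with computations for the stadium, and later treated the Neumann problem [4]. These papers contain no error estimate, and they regard a smoothing of the kernel as necessary.

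The closest rigorous work known to us concerns random walks. On a smooth manifold without boundary, Lebeau and Michel [5] compared the average over balls of radius $t$ with a function of the Laplacian. They obtained an $O(t^2)$ error for each fixed level, a resolvent estimate of that order, and a Weyl law. Their pseudodifferential calculus does not cover reflections. In domains with a wall, convergence of fixed levels to the Neumann spectrum is known for the Metropolis walk [6]. Nonlocal operators built from specular trajectories also arise in kinetic theory [7]. We know of no estimate for the billiard operator that resolves individual states uniformly in the energy.

This leaves a quantitative question: *how accurately do arbitrary trajectories determine a single billiard eigenstate, and does the accuracy survive at high energy?* We answer it here without a plane wave ansatz and without smoothing.

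Let $\Omega$ be a bounded connected plane domain, not necessarily convex, whose boundary is $C^1$ and consists of finitely many smooth arcs. Let $d$ be the signed distance to the wall, positive inside. Write $\nu=\nabla d$ and $N_s=\{0<d<s\}$, and let $\kappa$ be the curvature, positive on convex arcs. The trajectories run in a piecewise smooth table $\Omega'$ with inward normal $\nu'$. For a fixed constant $A$ we require

$$\{d>At^2\}\subset\Omega'\subset\Omega,\qquad |\nu'-\nu|\le At\ \text{ on }\partial\Omega',\tag{1}$$

corners excepted. One may take $\Omega'=\Omega$. One may also take the stadium of [1] and replace its unit semicircles by chords of length at most $t$, with $A=1$.

A trajectory leaving $q$ with velocity $e=(\cos\varphi,\sin\varphi)$ reaches $(q^t,e^t)$ at time $t$, after $m$ reflections. Define

$$Mf(q)=\frac1{2\pi}\int_0^{2\pi}(-1)^m f(q^t)\,d\varphi\quad(q\in\Omega'),\tag{2}$$

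and $Mf=0$ on $\Omega\setminus\Omega'$. Apart from the factor $2\pi$, this is the unsmoothed operator of [1]. The flow is defined almost everywhere, has finitely many reflections in finite time, and preserves $dq\,d\varphi$ [8]. Thus $U_tF=(-1)^mF(q^t,e^t)$ is a unitary group on phase space, and $M$ is its compression to functions of position. By time reversal, $M$ is a self-adjoint contraction on $L^2(\Omega)$. Our main result is the following.

**(A)** *There are $t_0,C>0$, depending only on $\Omega$ and $A$, such that the following holds for $t\le t_0$ and every $n$ with $k_nt\le1$. The $n$th largest eigenvalue $\mu_n$ of $M$, counted with multiplicity, exists and satisfies*

$$|\mu_n-J_0(k_nt)|\le Ct^4k_n^2.\tag{3}$$

*Let $\phi_n$ be a corresponding normalized eigenfunction. For $0<\gamma\le k_n$, let $\Pi$ project on the $\psi_i$ with $|k_i^2-k_n^2|<\gamma$. Then*

$$\|(1-\Pi)\phi_n\|\le C\,(k_nt)^2/\gamma.\tag{4}$$

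Solving $J_0(\tilde k_nt)=\mu_n$ on the first branch of $J_0$ gives $|\tilde k_n^2-k_n^2|\le C(k_nt)^2$. With $t=\epsilon/k$, one operator thus yields every level up to $k^2$ to within $C\epsilon^2$, however large $k$ is. If $k_n^2$ is simple and at least $\gamma$ from its neighbours, (4) bounds $\|\phi_n-\psi_n\|$ for the appropriate sign of $\phi_n$. Some restriction on $k_nt$ is natural, since further out $J_0$ takes the same value at unrelated levels.

The rectangle illustrates the mechanism. Continue $f$ to the plane by odd reflections. Each trajectory unfolds into a straight line, and $M$ becomes the mean $S$ over circles of radius $t$. Since $S$ is the Fourier multiplier $J_0(t|\xi|)$, we get $M=J_0(t\sqrt H)$ exactly. At a curved wall the unfolding is only approximate. We shall show that the error is confined to a thin layer in which eigenfunctions carry little energy. The comparison with a function of $H$, and the separate treatment of high frequencies, follow the strategy of [5].

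From now on functions are real, and $C,c$ are positive constants depending only on $\Omega$ and $A$. We decrease $t_0$ whenever necessary. Fix $r_0$ so small that on $|d|<r_0$ the field $\nu$ is Lipschitz and normal coordinates are bi-Lipschitz. We also require the largest and smallest values of their Jacobian $1-\kappa d$ to have ratio at most $25/16$. Integration along normals gives the Poincaré and Hardy inequalities

$$\|f\|_{N_s}\le Cs\|\nabla f\|_{N_s},\qquad \|f/d\|\le C\|\nabla f\|\tag{5}$$

for $f\in H_0^1(\Omega)$ and $s<r_0$, where a subscript denotes the region of an $L^2$ norm. The mirror map $\rho(q)=q-2d\,\nu$ is a bi-Lipschitz involution with $\nabla\rho=1-2\nu\nu^T+O(|d|)$. We continue $f$ across the wall by $\tilde f=-f\circ\rho$.

We first unfold the trajectories. Put $z=q^t$ for even $m$ and $z=\rho(q^t)$ for odd $m$, so that $(-1)^mf(q^t)=\tilde f(z)$. We claim that, for any number of reflections,

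$$|z-q-te|\le Ct^2.\tag{6}$$

For $m=0$ the left side vanishes. For $m=1$, let the impact occur at the point $p$ at time $s$. Then $q^t=p+(t-s)(1-2\nu'\nu'^T)e$. Since $d(p)\le At^2$, we have $\rho(p+y)=p+(1-2\nu\nu^T)y+O(t^2)$ for $|y|\le t$, with $\nu=\nu(p)$. By (1) the two reflection matrices have product $1+O(t)$, which gives (6).

For $m\ge2$, all the normals $\nu'$ at the impacts lie within $Ct$ of $\nu_0=\nu(p)$, where $p$ is the first impact. The velocity $v$ between two successive impacts points inward at one and outward at the other, so $|v\cdot\nu_0|\le Ct$. Each reflection therefore changes the velocity by at most $Ct$, and the first and last velocities obey the same bound. Every velocity is thus within $Ct$ of one of the two unit tangents, and no reflection can carry it from one to the other. Hence $q^t=q+te+O(t^2)$. Also $d(q^t)=d(p)+\nu_0\cdot(q^t-p)+O(t^2)=O(t^2)$, so $\rho(q^t)=q^t+O(t^2)$. This proves (6).

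Next we compare $M$ with $J=J_0(t\sqrt H)$. Put $E=M-J$ and $b(f)=\|\nabla f\|_{N_{4t}}$. We claim that for every finite combination $f$ of eigenfunctions,

$$Ef=0\ \text{ outside }N_{2t},\qquad \|Ef\|\le Ct^2\,b(f).\tag{7}$$

On $\Omega'$, the difference $Mf-S\tilde f$ is the angular average of $\tilde f(z)-\tilde f(q+te)$. It vanishes where $d\ge2t$. For a Sobolev function $F$ and all $x,y$ outside a null set,

$$|F(x)-F(y)|\le C|x-y|\,[F^*(x)+F^*(y)],$$

where $F^*$ is the maximal function of $|\nabla F|$ over discs of radius at most $2|x-y|$ [9]. By (6), the discs that occur here lie in $|d|<4t$. Both $z$ and $q+te$ are distributed with bounded density, because the flow preserves measure and $\rho$ is bi-Lipschitz. The $L^2$ maximal theorem then gives $\|Mf-S\tilde f\|_{\Omega'}\le Ct^2b(f)$.

To compare $S\tilde f$ with $Jf$, consider the wave $u(r)=\cos(r\sqrt H)f$. Energy travels at most at unit speed, so

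$$\|\partial_ru\|_{N_{2t}}+\|\nabla u\|_{N_{2t}}\le2b(f)\qquad(0\le r\le t).\tag{8}$$

We continue the wave across the wall, a standard device [10]. A test function $\zeta$ on $\{d>-r_0\}$ gives a test function $\zeta-\zeta\circ\rho$ that vanishes on $\partial\Omega$. A change of variables then shows that $\omega\,\partial_r^2\tilde u=\nabla\cdot(a\nabla\tilde u)$ weakly. Here $\omega=1$ and $a=1$ inside $\Omega$. Outside, $\omega=|\det\nabla\rho|$ and $a=\omega(\nabla\rho^T\nabla\rho)^{-1}$, and both are $1+O(|d|)$. Thus

$$(\partial_r^2-\nabla^2)\tilde u=\partial_r\big[(1-\omega)\partial_r\tilde u\big]+\nabla\cdot\big[(a-1)\nabla\tilde u\big].\tag{9}$$

Sources in $d\le-2t$ cannot reach $\Omega$ by time $t$. We may therefore cut $\tilde u$ off near $d=-r_0$ and set both brackets to zero for $d<-2t$. By (8) their norms are then at most $Ct\,b(f)$.

Apply Duhamel's formula and integrate the first source by parts in $r$. There is no boundary term, since $\partial_ru(0)=0$. The brackets are then propagated by the multipliers $\cos(r|\xi|)$ and $i\xi\sin(r|\xi|)/|\xi|$, both bounded by one. Hence $u(r)$ differs from the free wave with data $(\tilde f,0)$ by at most $Ct^2b(f)$ in $L^2(\Omega)$, and the two agree where $d>t$. The identity $J_0(x)=\frac2\pi\int_0^{\pi/2}\cos(x\sin\theta)\,d\theta$ transfers both statements to $Jf-S\tilde f$.

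Finally, on $\Omega\setminus\Omega'$ we have $Mf=0$, while (1), (5) and (8) give $\|Jf\|_{\Omega\setminus\Omega'}\le Ct^2b(f)$. This proves (7).

Equation (7) already gives, for $t\le t_0$ and all $n$,

$$\|M\psi_n-J_0(k_nt)\psi_n\|\le Ct^2k_n.\tag{10}$$

The right side is small compared with the envelope $(k_nt)^{-1/2}$ of $J_0$ as long as $t\ll k_n^{-3/5}$. The eigenvalue relation proposed in [1] therefore holds approximately over many wavelengths. This is not yet enough to separate neighbouring states, for which we need to know that $b(f)$ is small.

Let $j\ge1$ be an integer, and let $f$ be a combination of eigenfunctions with $j-1\le k_i<j$. We claim that

$$b(f)\le C(1+jt)\,j\sqrt t\,\|f\|.\tag{11}$$

Layer estimates of this type go back to Rellich's identity; see Hassell and Tao, Xu, and Kenig, Lin and Shen [11]. We give a proof that allows jumps in the curvature.

Normalize $f$, which lies in $H^2(\Omega)$ [12], and multiply it by a fixed cutoff equal to one near the wall. We may then assume that $f$ is supported in $d<r_0$, and that $h=-\nabla^2f-j^2f$ satisfies $\|h\|+\|\nabla f\|\le Cj$. Put $s=4t$, $x=s+d$ and $w=d/x$, and let primes denote derivatives in $d$. The field $Z=w\nu$ vanishes on the wall. Integrating the divergence of $2(Z\cdot\nabla f)\nabla f+Z(j^2f^2-|\nabla f|^2)$ gives

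$$\int w'\big[2(\partial_\nu f)^2+j^2f^2-|\nabla f|^2\big]=O(j^2),$$

because all other terms contain only the bounded factors $w$ and $\nabla\nu$. Multiplying the equation for $f$ by $w'f$ gives

$$\int w'\big[|\nabla f|^2-j^2f^2\big]+\int w''f\,\partial_\nu f=\int w'hf=O(j^2),$$

where we used $w'\le1/d$ and (5). Define $I=s\int x^{-2}(\partial_\nu f)^2$ and $I_0=s\int x^{-4}f^2$. Since $w'=s/x^2$ and $w''=-2s/x^3$, the sum of the two identities yields

$$2I-2\sqrt{II_0}\le Cj^2.\tag{12}$$

On each normal, $\int x^{-4}f^2dx=\frac23\int x^{-3}f\,\partial_\nu f\,dx$, so $\int x^{-4}f^2dx\le\frac49\int x^{-2}(\partial_\nu f)^2dx$. Including the Jacobian, $I_0\le\frac{25}{36}I$. Then (12) gives $I/3\le Cj^2$, and hence $\|f\|^2_{N_{2s}}\le Cs^3I_0\le Cs^3j^2$. Now multiply the equation by $\chi^2f$, where $\chi$ falls linearly from one at $d=s$ to zero at $d=2s$. The result is

$$\|\nabla f\|_{N_s}^2\le(j^2+s^{-2})\|f\|^2_{N_{2s}}+\|h\|\,\|f\|_{N_{2s}}\le C(1+j^2s^2)\,sj^2,$$

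which is (11).

We must also exclude spurious eigenfunctions of $M$ made of very short waves. Let $P$ project on the levels with $k_it\le L$, and let $Q=1-P$. We claim that for a suitable fixed $L\ge2$,

$$QMQ\le0.6\,Q.\tag{13}$$

Take $f=Qf$ with $\|f\|=1$. Let $f_0$ be its restriction to $\Omega'$, extended by zero to the plane. Unreflected trajectories contribute equally to $\langle f,Mf\rangle$ and $\langle f_0,Sf_0\rangle$. The rest of the first expression comes from reflected trajectories. The rest of the second comes from straight segments that meet $\partial\Omega'$ and have both ends in $\Omega'$.

Both families are invariant under reversal. By $2|f(q)f(q')|\le f(q)^2+f(q')^2$, each contributes at most the largest fraction of directions that it occupies at any one point. An impact requires $e\cdot\nu(q)\le Ct$. A segment that re-enters $\Omega'$ also requires $e\cdot\nu(q)\ge-Ct$. Therefore

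$$\langle f,Mf\rangle\le\tfrac12+Ct+\langle f_0,Sf_0\rangle.$$

Choose $\Xi\ge1$ with $|J_0|\le1/30$ beyond $\Xi$. Let $h$ now denote the part of $f_0$ with Fourier variable $|\xi|\le\Xi/t$. Then $\langle f_0,Sf_0\rangle\le1/30+\|h\|^2$ and $\|\nabla h\|\le(\Xi/t)\|h\|$.

Fix $0<\eta<1$ and suppose $At\le\eta$. Let $\chi$ rise linearly from zero at $d=\eta t$ to one at $d=2\eta t$. The trace inequality on the curves of constant $d$ gives

$$\|h\|^2_{N_{2\eta t}}\le C\eta t\,\|h\|\,(\|h\|+\|\nabla h\|)\le C\eta\,\Xi\|h\|^2.$$

Since $f=Qf$ and $\chi h\in H^1_0(\Omega)$, we also have $|\langle f,\chi h\rangle|\le(t/L)\|\nabla(\chi h)\|$. Inserting both bounds in $\|h\|^2=\int_{\Omega'}fh$ gives

$$\|h\|\le C\sqrt{\eta\,\Xi}+C(\Xi+1/\eta)/L.$$

Choose first $\eta$ and then $L$ so that $\|h\|^2\le1/30$. Then choose $t_0$ so that the term $Ct$ above is at most $1/30$. This proves (13).

We can now establish (A). Write $M=K+W$, with

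$$K=PJP+QMQ,\qquad W=PEP+QEP+PEQ.$$

Because $Ef$ is supported in $N_{2t}$, (5) and (7) give $|\langle Pg,EPf\rangle|\le Ct^3b(Pg)b(Pf)$. Using (7) again for the cross terms,

$$|\langle g,Wf\rangle|\le C\beta(g)\beta(f),\qquad\beta(f)=t^{3/2}b(Pf)+t^{1/2}\|Qf\|.\tag{14}$$

Fix $k=k_n\le1/t$, and put $\mu=J_0(kt)>0.76$ and $G=|K-\mu|$. By (13), $G\ge0.16$ on the range of $Q$. The function $J_0$ decreases on $[0,2]$ and stays below $0.31$ afterwards. Its divided difference with respect to the squared argument is thus continuous and nonzero on $[0,1]\times[0,L]$. So on the range of $P$, the operator $G$ multiplies $\psi_i$ by at least $ct^2|k_i^2-k^2|$.

Let $P_j$ be the part of $P$ with $j-1\le k_i<j$. Only $j\le C/t$ occur. Call $j$ far if $|j-k|>2$. On a far window, $G\ge ct^2j|j-k|$. There are at most five other windows, and they have $j\le Ck$. Summing (11) over the windows,

$$b(Pf)\le C\sqrt t\,\Big(k\|f\|+\sum_{\rm far}j\|P_jf\|\Big).\tag{15}$$

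By the Cauchy–Schwarz inequality,

$$\Big(\sum_{\rm far}j\|P_jf\|\Big)^2\le C\langle f,Gf\rangle\sum_{\rm far}\frac{j}{t^2|j-k|}\le\frac{C\log(1/t)}{t^3}\langle f,Gf\rangle.$$

It follows that

$$\beta(f)^2\le Ct^4k^2\|f\|^2+Ct\log(1/t)\,\langle f,Gf\rangle.\tag{16}$$

For small $t_0$, therefore, $\pm W\le Ct^4k^2+\frac12G$, and

$$(K-\mu)-\tfrac12|K-\mu|-Ct^4k^2\ \le\ M-\mu\ \le\ (K-\mu)+\tfrac12|K-\mu|+Ct^4k^2.$$

The $n$th largest eigenvalue of $K-\mu$ is zero. The functions $x\pm\frac12|x|$ are increasing and vanish at zero. The max–min principle now gives (3) for the $n$th max–min value of $M$. This value exceeds $0.6$. As $P$ has finite rank, (13) places the essential spectrum of $M$ at or below $0.6$, so the value is an eigenvalue.

The eigenfunction $\phi=\phi_n$ satisfies

$$(K-\mu)\phi=(\mu_n-\mu)\phi-W\phi.\tag{17}$$

Pair this with $\operatorname{sgn}(K-\mu)\phi$ and use (3), (14) and (16). We obtain $\langle\phi,G\phi\rangle\le Ct^4k^2+\frac12\langle\phi,G\phi\rangle$. Thus $\langle\phi,G\phi\rangle\le Ct^4k^2$, and by (16), $\beta(\phi)\le Ct^2k$.

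Since $\gamma\le k$, the range of $\Pi$ lies in that of $P$. On its complement, $G\ge ct^2\gamma$. Put $\phi^\perp=(1-\Pi)\phi$ and $g=(K-\mu)^{-1}\phi^\perp$. Then

$$\|g\|\le\frac{C\|\phi^\perp\|}{t^2\gamma},\qquad\|Qg\|\le C\|\phi^\perp\|,\qquad j\|P_jg\|\le\frac{C\|P_j\phi^\perp\|}{t^2|j-k|}\quad(j\text{ far}).$$

The sum of $|j-k|^{-2}$ over far windows is bounded, so (15) gives $\beta(g)\le C(k/\gamma)\|\phi^\perp\|$. Pairing (17) with $g$,

$$\|\phi^\perp\|^2\le Ct^4k^2\|g\|+C\beta(g)\beta(\phi)\le C\,\frac{t^2k^2}{\gamma}\,\|\phi^\perp\|.$$

This is (4), and the proof of (A) is complete.

We now compute the leading error, which will show that these rates cannot be improved.

**(B)** *Let $\Omega'=\Omega$, let $k_n^2$ be simple, and write $g_i=\partial_\nu\psi_i$ on the wall. Choose the sign of $\phi_n$ so that $\langle\psi_n,\phi_n\rangle\ge0$. As $t\to0$, for fixed $n$ and $i\ne n$,*

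$$\mu_n=J_0(k_nt)-\frac{t^4}{96}\oint\kappa g_n^2+o(t^4),\qquad\langle\psi_i,\phi_n\rangle=\frac{t^2}{24}\,\frac{\oint\kappa g_ig_n}{k_n^2-k_i^2}+o(t^2).\tag{18}$$

Let $X$ be the skew-adjoint generator of $U_t$, and let $f$ be a finite combination of eigenfunctions. Almost every trajectory avoids the junctions of the arcs, and elsewhere $f$ is smooth up to the wall. At an impact $f$ vanishes and $\nabla f$ is normal, so the change of sign compensates the reversal of the normal velocity. Thus $(-1)^mf(q^t)$ is continuously differentiable in $t$ and piecewise smooth. Since $f\in H^2$, it lies in the domain of $X^2$, with $Xf=e\cdot\nabla f$ and $X^2f=e\cdot(\operatorname{Hess}f)e$. Averaging over directions,

$$\|Xf\|^2=\tfrac12\langle f,Hf\rangle,\qquad\|X^2f\|^2=\tfrac18\|Hf\|^2+\tfrac14\|\operatorname{Hess}f\|^2.\tag{19}$$

The first relation is the mechanism behind the second-order lifts of Eberle and Lörler [13]. For the second we use the classical identity

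$$\|Hf\|^2-\|\operatorname{Hess}f\|^2=\oint(f_x\,df_y-f_y\,df_x)=\oint\kappa(\partial_\nu f)^2.$$

The middle expression is an $H^{1/2}$–$H^{-1/2}$ pairing. The last step follows from $\nabla f=(\partial_\nu f)\nu$ by smooth approximation of $\partial_\nu f$, as $\nu$ is Lipschitz.

The spectral theorem for $X$ gives

$$\langle f,Mf\rangle=\|f\|^2-\frac{t^2}{2}\|Xf\|^2+\frac{t^4}{24}\|X^2f\|^2+o(t^4).$$

Subtract the expansion $J_0(x)=1-x^2/4+x^4/64-\cdots$ and polarize. The result is

$$\langle\psi_i,E\psi_n\rangle=-\frac{t^4}{96}\oint\kappa g_ig_n+o(t^4).\tag{20}$$

By (7), (11) and (4), $\|E\psi_i\|=O(t^{5/2})$ and $\|\phi_n-\psi_n\|=O(t^2)$. Hence

$$[\mu_n-J_0(k_it)]\,\langle\psi_i,\phi_n\rangle=\langle E\psi_i,\phi_n\rangle=\langle\psi_i,E\psi_n\rangle+O(t^{9/2}).$$

The cases $i=n$ and $i\ne n$ give the two parts of (18).

In the unit disc the radial levels are simple and have $|g_n|=k_n/\sqrt\pi$. The shift in (18) is then $-t^4k_n^2/48$, which has the order of (3) in both $t$ and $k_n$. The next radial state has $3<k_i-k_n<\pi$. Its overlap with $\phi_n$ is at least $t^2k_n/(24\pi)+o(t^2)$ in magnitude, which has the order of (4) at $\gamma=k_n$. In particular, the quasiclassical and quantum operators do not in general have exactly the same eigenfunctions.

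For the stadium, (A) justifies the comparison made in [1] between the polygonalized table and the smooth quantum billiard, provided the chords are no longer than $t$ and $t\le\min(t_0,1/k_n)$. In the smooth stadium, $\oint\kappa g_n^2>0$ by unique continuation. By (20), no eigenfunction satisfies $M\psi_n=J_0(k_nt)\psi_n$ exactly for small $t>0$. The leading shift in $k_n^2$ is $\frac{t^2}{24}\oint\kappa g_n^2$. By Hadamard's formula, this is the effect of moving the wall inward by $\kappa t^2/24$.

The constants in (A) depend on the billiard, and fixed corners are excluded. For convex billiards both limitations can be removed by averaging over the length of the trajectories, at the cost of a less favourable dependence on $k_n$. Write $M_t$ for (2) with $\Omega'=\Omega$, and put $R=\tau^{-1}\int_0^\infty e^{-t/\tau}M_t\,dt$.

**(C)** *In every bounded convex billiard with piecewise smooth boundary, corners allowed, and for every $\tau>0$,*

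$$\frac1{1+\tau^2H/2}\ \le\ R\ \le\ \frac{1+\tau^2H/4}{1+3\tau^2H/4}.\tag{21}$$

*Consequently*

$$\Big\|\frac{\tau^2}{2}\Big[(1-R)^{-1}-\frac54\Big]-H^{-1}\Big\|\le\frac{\tau^2}{8}.\tag{22}$$

*The same holds for the Neumann problem, on functions of mean zero, if the signs in (2) are omitted.*

In a convex domain, every $f$ in the domain of the Dirichlet or Neumann Laplacian lies in $H^2$ and satisfies $\|\operatorname{Hess}f\|\le\|Hf\|$ [12]. The derivation of (19) remains valid, since almost every trajectory misses the corners. It also applies to the Neumann case without signs, because $\nabla f$ is then tangential at the wall.

Put $Y=-\tau^2X^2\ge0$ and $T=\tau^2H$. For finite combinations $f,g$ of eigenfunctions we have

$$\langle f,Rf\rangle=\langle f,(1+Y)^{-1}f\rangle,\qquad\langle f,Yg\rangle=\tfrac12\langle f,Tg\rangle,\qquad\|Yg\|^2\le\tfrac38\|Tg\|^2.$$

Completing squares gives the standard pair of complementary variational bounds,

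$$2\langle f,g\rangle-\langle g,(1+Y)g\rangle\ \le\ \langle f,(1+Y)^{-1}f\rangle\ \le\ \|f-Yg\|^2+\langle g,Yg\rangle.$$

With $g=(1+T/2)^{-1}f$, the left side equals $\langle f,g\rangle$. With $g=(1+3T/4)^{-1}f$, the right side is at most $\|f\|^2-\frac12\langle f,Tg\rangle$. By density this proves (21). Inversion reverses the order of positive operators, so

$$1\le(1-R)^{-1}-2T^{-1}\le\tfrac32,$$

which is (22). Both constants here are optimal. In the rectangle $R=(1+T)^{-1/2}$, and the middle expression equals $1+(1+\sqrt{1+T})^{-1}$. This approaches $3/2$ and $1$ at the two ends of the spectrum as $\tau\to0$.

By (21), the essential spectrum of $R$ lies at or below $1/3$. If $\tau k_n<2$, its $n$th largest eigenvalue $r_n$ exists, exceeds $1/3$, and gives the enclosure

$$\frac{2(1-r_n)}{r_n}\le\tau^2k_n^2\le\frac{4(1-r_n)}{3r_n-1}.\tag{23}$$

By (22) and the max–min principle, the corresponding normalized eigenfunction $\phi$ satisfies $\|(H^{-1}-k_n^{-2})\phi\|\le\tau^2/4$. Its component along the states with $|k_i^{-2}-k_n^{-2}|\ge\delta$ therefore has norm at most $\tau^2/(4\delta)$. Neither bound depends on the shape of the billiard or on the number of its edges.

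In conclusion, the eigenstates of the quasiclassical operator approximate the exact Dirichlet eigenstates with optimal error bounds that are uniform in the energy. Trajectories and polygon edges of a small fixed fraction of the wavelength suffice to locate every level to within a prescribed fraction of the mean spacing. The results concern the eigenstates of the operator itself. We have not proved that they can be read off from the peaks of a long-time Fourier transform, as was done numerically in [1], nor have we treated non-convex polygons of fixed shape.

---

[1] D. Biswas, *Measuring billiard eigenfunctions with arbitrary trajectories*, arXiv:nlin/0111065.

[2] D. Biswas, Phys. Rev. E **63**, 016213 (2001); arXiv:chao-dyn/9804013.

[3] D. Biswas, Phys. Rev. E **61**, 5073 (2000).

[4] D. Biswas, Phys. Rev. Lett. **93**, 204102 (2004); arXiv:nlin/0603061.

[5] G. Lebeau and L. Michel, Ann. Probab. **38**, 277 (2010).

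[6] P. Diaconis, G. Lebeau and L. Michel, Invent. Math. **185**, 239 (2011).

[7] L. Cesbron, *Anomalous diffusion limit of kinetic equations in spatially bounded domains*, arXiv:1611.06372.

[8] I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, *Ergodic Theory* (Springer, 1982), Chap. 6.

[9] P. Hajłasz, Potential Anal. **5**, 403 (1996).

[10] See, for example, H. F. Smith and C. D. Sogge, Acta Math. **198**, 107 (2007).

[11] A. Hassell and T. Tao, Math. Res. Lett. **9**, 289 (2002); X. Xu, arXiv:1004.2517; C. E. Kenig, F. Lin and Z. Shen, arXiv:1209.5458.

[12] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985). See Chap. 2 for $H^2$ regularity in $C^{1,1}$ domains and Chap. 3 for convex domains.

[13] A. Eberle and F. Lörler, *Non-reversible lifts of reversible diffusion processes and relaxation times*, arXiv:2402.05041. For related estimates with specular reflection in convex domains, see H. Du, Q. Feng and L. Zhu, arXiv:2608.17022.
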